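\documentclass[a4paper, 11pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, lmodern}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of asymptotic optimality for\\ utility maximizing load balancing policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A dispatcher routes a Poisson stream of tasks to $n$ heterogeneous server pools, and each pool earns a concave utility of the number of tasks that it holds. Goldsztajn, Borst and van Leeuwaarden showed that a greedy policy and a self-learning threshold policy both attain the best possible mean stationary utility as $n \to \infty$, and that the thresholds converge to their optimal values. Their proof rests on process-level limit theorems and an interchange of limits. We prove the whole theorem directly in steady state, by setting the mean drifts of a few explicit functions to zero. The argument also gives a rate of convergence and requires less of the learning parameter.
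\end{abstract}

\section{Introduction}
\label{sec: introduction}

Tasks arrive at a dispatcher, which must place each of them immediately in one of $n$ server pools. The time that a task spends in the system is unaffected by this choice. The choice matters because every pool earns a utility, which is a concave function of its number of tasks, and this function varies with the class of the pool. The dispatcher seeks to maximize the mean utility per pool in steady state.

This model is due to Goldsztajn, Borst and van Leeuwaarden \cite{GBL}. They bounded the utility of every policy by that of an optimal fractional assignment, and they proposed two policies. Join the Largest Marginal Utility (JLMU) is the greedy one. Self-Learning Threshold Assignment (SLTA) imitates it with two bits per pool and one integer index, which is learned online. Their main theorem \cite[Theorem~2]{GBL} makes three assertions as $n \to \infty$. The stationary occupancy state converges to the optimal assignment under both policies, the index of SLTA converges to its optimal value, and the mean utility converges to the upper bound.

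The proof in \cite{GBL} reaches the steady state through the transient behavior. It couples systems of all sizes and shows that their sample paths are relatively compact in $\ell_1$. For JLMU, it derives an infinite system of differential equations with discontinuous right-hand side, and proves uniqueness and global stability for that system. For SLTA, it follows the learning scheme along sample paths by means of strong approximations. Tightness and an interchange of limits then give the theorem. We show that all of these steps can be dispensed with.

\subsection{Main contributions}

We give a self-contained proof of \cite[Theorem~2]{GBL} for both policies. Picture each pool as a stack of slots, and rank the slots by their marginal utilities. The proof consists of three short drift computations.
\begin{itemize}
	\item Tasks vacate the slots of the $k$ best ranks at most at unit rate per occupied slot. If arrivals are sent to these slots whenever there is room, then the slots are nearly full or hold nearly the whole offered load (Proposition~\ref{prop: filling}). Since the mean number of tasks is known, this determines the occupancy state. Nothing more is needed for JLMU.

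	\item The index of SLTA rarely moves above its optimal value. It can linger there only while one class of pools holds tasks and receives none, and such a class drains (Proposition~\ref{prop: above}).

	\item The index falls below its optimal value only when many slots of the best ranks are vacant, which is rare. It is back at the optimal value by the time that these vacancies have been filled, which is soon (Proposition~\ref{prop: below}).
\end{itemize}

Apart from elementary facts about Markov chains and infinite-server queues, the only result that we quote is Foster's criterion, and it serves only to show that a stationary distribution exists. The statement that we obtain is somewhat stronger than the original one; see Remark~\ref{rem: comparison}. The transient results \cite[Theorems~3--6]{GBL} are of interest in their own right, and we neither use nor recover them.

\subsection{Related work}

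The closest work is \cite{GBL}, which contains the only earlier proof of the theorem that we know. We take from it the model, the ranking and the slot picture. Our three lemmas are versions of Proposition~7, Lemma~8 and Remark~1 of \cite{GBL}, and we prove them here in full. Two ingredients of Proposition~\ref{prop: above} also occur there. The balance between upward and downward moves of the index is used to obtain tightness in \cite[Proposition~9]{GBL}, and the fact that a class which blocks a downward move receives no tasks is used along sample paths in the proof of \cite[Proposition~6]{GBL}. What we add are test functions that identify the limit of the stationary distributions, and so make the transient analysis unnecessary.

Fluid limits were used earlier by Alanyali and Hajek \cite{AH} to prove the asymptotic optimality of least load routing. For identical pools, JLMU is Join the Shortest Queue, whose stationary limit was found in \cite{MBLW}. The single-class versions of SLTA are studied through process-level limits in \cite{GBLMW,GBL2}.

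Bounding stationary quantities by equating a mean drift to zero is a standard technique; see \cite{BGT,ES}. In particular, Liu and Ying \cite{LY} use a one-sided quadratic test function to treat a class of load balancing policies for single-server queues, and Proposition~\ref{prop: filling} uses a function of the same kind. The view of the best-ranked slots as an Erlang loss system is classical for the $M/M/\infty$ queue with ranked servers \cite{CKS,EGP}. Our passage from one-sided bounds to $\ell_1$ convergence is the argument of Scheff\'e's lemma.

\subsection{Outline of the paper}

Section~\ref{sec: problem formulation} sets up the model and the upper bound. Section~\ref{sec: policies} defines the policies and states the main theorem. Section~\ref{sec: drift} gives the estimate that is common to both policies, and Section~\ref{sec: slta} treats the index of SLTA. The main theorem is deduced in Section~\ref{sec: optimality}. Positive recurrence is checked in Appendix~\ref{app: auxiliary}.

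\section{Problem formulation}
\label{sec: problem formulation}

We fix the notation in Section~\ref{sub: notation}, rank the slots in Section~\ref{sub: ranking} and give the upper bound in Section~\ref{sub: upper bound}.

\subsection{Basic notation}
\label{sub: notation}

There are $n$ pools, each with infinitely many servers, and $n\alpha_n(i) \geq 1$ of them belong to class $i \in \{1, \dots, m\}$. Arrivals are Poisson with rate $n\lambda > 0$, and service times are independent and identically distributed with mean $1/\mu$. Let $\rho := \lambda/\mu$. We choose the unit of time so that $\mu = 1$, and then the arrival rate is
\[
a := n\rho.
\]

Let $\calI := \{1, \dots, m\} \times \{0, 1, \dots\}$ and $\calI_+ := \{(i, j) \in \calI : j \geq 1\}$, and write $\norm{\cdot}_1$ for the norm of $\ell_1 = \ell_1(\calI)$. The \emph{occupancy state} $q$ is defined by letting $nq(i, j)$ be the number of class $i$ pools that hold at least $j$ tasks. The total number of tasks is
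\[
N := n\sum_{(i, j) \in \calI_+} q(i, j).
\]
Under every policy, $N$ evolves as an infinite-server queue, so its stationary law is Poisson with mean $a$.

A class $i$ pool with $j$ tasks earns $u_i(j)$, where $u_i$ is concave. The \emph{marginal utilities} are $\Delta(i, j) := u_i(j + 1) - u_i(j)$. For finitely supported $q$, the utility per pool is
\begin{equation}
\label{eq: utility}
u(q) := \sum_{(i, j) \in \calI} u_i(j)\left[q(i, j) - q(i, j + 1)\right] = \sum_{i = 1}^m u_i(0)q(i, 0) + \sum_{(i, j) \in \calI_+} \Delta(i, j - 1)q(i, j).
\end{equation}
We only evaluate $u$ at finitely supported sequences.

\subsection{Ranking of the slots}
\label{sub: ranking}

Order the pairs $(i, j) \in \calI_+$ by decreasing $\Delta(i, j - 1)$, where ties favor the lexicographically smaller pair. By concavity, $(i, j)$ precedes $(i, j + 1)$. As there are finitely many classes, the order has a $k$th element $(i_k, j_k)$ for every $k \geq 1$, and we say that this pair has \emph{rank} $k$. Any remaining pairs have rank $\infty$.

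Each class $i$ pool has slots $j = 1, 2, \dots$, and slot $j$ has the rank of $(i, j)$. If the pool holds $x$ tasks, then slots $1, \dots, x$ are \emph{occupied} and the others are \emph{vacant}. Thus an arrival fills the lowest vacant slot of a pool, and a departure vacates the highest occupied one. For $k \geq 0$, let
\[
C_k := n\sum_{l = 1}^k \alpha_n(i_l), \qquad H_k := n\sum_{l = 1}^k q(i_l, j_l), \qquad V_k := C_k - H_k.
\]
There are $C_k$ slots of rank at most $k$, of which $H_k$ are occupied and $V_k$ are vacant.

\subsection{Performance upper bound}
\label{sub: upper bound}

Pouring a mass $a$ into the slots in order of rank produces the fractional assignment
\begin{equation}
\label{eq: optimal assignment}
q_n^*(i, 0) := \alpha_n(i), \qquad q_n^*(i_k, j_k) := \min\left\{\alpha_n(i_k), \Big(\rho - \sum_{l < k} \alpha_n(i_l)\Big)^+\right\},
\end{equation}
with $q_n^* := 0$ at pairs of infinite rank. The next bound is \cite[Theorem~1]{GBL}. It explains why the main theorem is an optimality result.

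\begin{theorem}
\label{the: upper bound}
If $q_n$ is a stationary occupancy state under any policy, then $E[u(q_n)] \leq u(q_n^*)$.
\end{theorem}

\begin{proof}
Choose $k$ with $C_{k - 1} \leq a < C_k$ and let $\gamma := \Delta(i_k, j_k - 1)$. By \eqref{eq: utility},
\[
u(q_n) - u(q_n^*) - \gamma\left(\frac{N}{n} - \rho\right) = \sum_{(i, j) \in \calI_+} \left[\Delta(i, j - 1) - \gamma\right]\left[q_n(i, j) - q_n^*(i, j)\right].
\]
No term on the right is positive. Indeed, $\Delta(i, j - 1) \geq \gamma$ and $q_n^*(i, j) = \alpha_n(i)$ at ranks smaller than $k$, whereas $\Delta(i, j - 1) \leq \gamma$ and $q_n^*(i, j) = 0$ at ranks larger than $k$. Now take expectations and use $E[N] = n\rho$.
\end{proof}

\section{Load balancing policies}
\label{sec: policies}

Sections~\ref{sub: jlmu} and \ref{sub: slta} describe the two policies of \cite{GBL} in terms of slots. Section~\ref{sub: models} introduces their Markov chains, and Section~\ref{sub: main theorem} states the main theorem.

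\subsection{Join the Largest Marginal Utility (JLMU)}
\label{sub: jlmu}

JLMU sends each task to a pool whose lowest vacant slot has the smallest rank. In particular, for every $k$, an arrival increases $H_k$ whenever $V_k > 0$.

\subsection{Self-Learning Threshold Assignment (SLTA)}
\label{sub: slta}

SLTA has a parameter $\beta_n > 0$ and maintains an integer \emph{index} $r \geq 1$. A pool is \emph{green} if it has a vacant slot of rank smaller than $r$, and \emph{yellow} if it has a vacant slot of rank exactly $r$; it may be both. These are the tokens of \cite{GBL}, where the threshold of class $i$ is the number of $k < r$ with $i_k = i$. No pool is green when $r = 1$.

An arriving task joins a pool chosen uniformly from the first nonempty set in the following list: the green pools outside class $i_{r - 1}$, the green pools of class $i_{r - 1}$, the yellow pools, all pools. The index is then updated according to the state $(q, r)$ that the task found on arrival. It increases by one if that state lies in
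\[
I := \{\text{no pool is green and at most one pool is yellow}\},
\]
and it decreases by one if that state lies in
\[
D := \{\text{at least $n\beta_n$ pools are green, including a pool of class $i_{r - 1}$}\}.
\]
The index changes in no other way.

\subsection{Stochastic models}
\label{sub: models}

From here on, service times are exponential. Then $q$ under JLMU and $(q, r)$ under SLTA are continuous-time Markov chains. As in \cite{GBL}, the state space consists of the states that can be reached from the empty system, started with $r = 1$ in the case of SLTA.

We assume that there are constants $\alpha(i) > 0$ such that
\begin{equation}
\label{ass: classes}
\delta_n := \max_i |\alpha_n(i) - \alpha(i)| \to 0.
\end{equation}
For SLTA, we also assume that
\begin{equation}
\label{ass: beta}
\beta_n \to 0 \quad \text{and} \quad n\beta_n \to \infty,
\end{equation}
and we always take $n$ so large that $1 < n\beta_n \leq n\alpha_n(i)$ for all $i$.

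\begin{lemma}
\label{lem: recurrence}
Both chains are irreducible, non-explosive and positive recurrent.
\end{lemma}

The proof is in Appendix~\ref{app: auxiliary}. We write $q_n$, or $(q_n, r_n)$ for SLTA, for a state drawn from the unique stationary distribution. Inside $P$ and $E$, functions of the state such as $N$ and $V_k$ are evaluated at this random state.

\subsection{Asymptotic optimality}
\label{sub: main theorem}

Let $c_k := \sum_{l = 1}^k \alpha(i_l)$, and define $r_* \geq 1$ by $c_{r_* - 1} \leq \rho < c_{r_*}$. Let $q_*$ be given by \eqref{eq: optimal assignment} with $\alpha$ in place of $\alpha_n$. Thus $q_*(i, j)$ equals $\alpha(i)$ at ranks smaller than $r_*$, equals $\rho - c_{r_* - 1}$ at rank $r_*$, and vanishes at larger ranks.

\begin{theorem}
\label{the: main}
Assume \eqref{ass: classes}, and assume \eqref{ass: beta} if the policy is SLTA.
\begin{enumerate}
	\item[(a)] Under either policy, $E\norm{q_n - q_*}_1 = O(n^{-1/2} + \delta_n)$. In particular, $q_n \Rightarrow q_*$ in $\ell_1$.

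	\item[(b)] Under SLTA, if $c_{r_* - 1} < \rho$, then $P(r_n = r_*) \to 1$ and $(q_n, r_n) \Rightarrow (q_*, r_*)$ in $\ell_1 \times \N$.

	\item[(c)] Under either policy, if the marginal utilities are bounded, then the sequence $u(q_n)$ is uniformly integrable and
	\[
	\lim_{n \to \infty} E[u(q_n)] = u(q_*) = \lim_{n \to \infty} u(q_n^*).
	\]
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem: comparison}
This contains \cite[Theorem~2]{GBL}. For SLTA, that theorem assumes $\beta_n \to 0$ and $\liminf n^{\gamma_0}\beta_n > 0$ for some $\gamma_0 \in (0, 1/2)$, which implies \eqref{ass: beta}. It also assumes $c_{r_* - 1} < \rho$ for all of its claims about SLTA, while we need this only in (b). Its hypotheses on the initial states have no bearing on stationary distributions. The rate in (a) does not appear in \cite{GBL}, and its order cannot be improved because $\norm{q_n - q_*}_1 \geq |N/n - \rho| + \delta_n$.
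\end{remark}

\section{Drift analysis}
\label{sec: drift}

This section applies to both policies. We record two basic facts and then show that the best slots fill up. Let $\calA$ be the generator matrix of the chain, so that the \emph{drift} of a function $f$ is $\calA f(x) = \sum_{y \neq x} \calA(x, y)[f(y) - f(x)]$.

\begin{lemma}
\label{lem: zero drift}
If $|f|$ is bounded by a polynomial in $N$, then $E[\calA f] = 0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the stationary distribution. The total jump rate is $a + N$, each jump changes $N$ by one, and $N$ has all moments. Hence $\sum_{x, y} \pi(x)\calA(x, y)f(y)$ converges absolutely. Summing first over $y$ gives $E[\calA f]$, and summing first over $x$ gives zero because $\pi\calA = 0$.
\end{proof}

The second fact is that, in every state and for every $k$,
\begin{equation}
\label{eq: departures}
\text{the departures that decrease $H_k$ have total rate at most $H_k$.}
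\end{equation}
Indeed, a pool with $x$ tasks has departure rate $x$. Its departures decrease $H_k$ only if its slot $x$ has rank at most $k$, and then all of its $x$ occupied slots are counted in $H_k$.

Let $p_k$ be the probability, given the state, that an arrival increases $H_k$, and define
\[
\varepsilon_k := E\left[(1 - p_k)\ind{V_k > 0}\right] \quad \text{and} \quad Z_k := \left(\min\{C_k, a\} - H_k\right)^+.
\]
So $\varepsilon_k$ is the probability that a task is placed outside the $k$ best ranks although they have room, and $Z_k$ is the shortfall of $H_k$ relative to the assignment $q_n^*$.

\begin{proposition}
\label{prop: filling}
For every $k \geq 0$, we have $E[Z_k^2] \leq a + a^2\varepsilon_k$.
\end{proposition}

\begin{proof}
The increment of $Z_k^2$ is at most $1 - 2Z_k$ when $H_k$ increases by one, and at most $1 + 2Z_k$ when $H_k$ decreases by one. By \eqref{eq: departures} and $H_k \leq N$,
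\[
\calA(Z_k^2) \leq ap_k(1 - 2Z_k) + H_k(1 + 2Z_k) \leq a + N + 2Z_k(H_k - ap_k).
\]
If $Z_k > 0$, then $H_k \leq a - Z_k$ and $V_k > 0$. Since also $Z_k \leq a$, we get
\[
\calA(Z_k^2) \leq a + N - 2Z_k^2 + 2a^2(1 - p_k)\ind{V_k > 0}.
\]
Take expectations, using Lemma~\ref{lem: zero drift} and $E[N] = a$.
\end{proof}

Under JLMU we have $\varepsilon_k = 0$ for all $k$, so a reader who is interested only in that policy can go directly to Section~\ref{sec: optimality}.

\section{Limiting behavior of SLTA}
\label{sec: slta}

In Section~\ref{sub: dispatching} we see that SLTA fills the best slots as long as its index is not too large. In Section~\ref{sub: learning} we show that the index concentrates at $r_*$.

\subsection{Dispatching rule}
\label{sub: dispatching}

\begin{lemma}
\label{lem: dispatching}
In every state $(q, r)$ of the chain, the following statements hold.
\begin{enumerate}
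	\item[(a)] For each finite $k \geq r$, there is a vacant slot of rank $k$.
	\item[(b)] If $r \leq k + 1$ and $V_k > 0$, then an arrival increases $H_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a state that satisfies (a), some pool is yellow. An arrival therefore fills a slot of rank smaller than $r$ if some pool is green, and a slot of rank $r$ otherwise. This gives (b), because $r = k + 1$ and $V_k > 0$ imply that some pool is green.

Property (a) holds for the empty system and is preserved by departures. By the previous paragraph, an arrival could destroy it in only two ways. First, the task may fill the last vacant slot of rank $r$. Then the state was in $I$, so the index increases and (a) persists. Second, the index may decrease, and then a vacant slot of rank $r - 1$ must remain. In this case the state was in $D$, so some pool of class $i_{r - 1}$ was green, and each such pool had a vacant slot of rank $r - 1$. The task joins this class only if all green pools belong to it. There are at least $n\beta_n > 1$ green pools, so one of these slots remains vacant.
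\end{proof}

\subsection{Learning scheme}
\label{sub: learning}

Call a sequence \emph{exponentially small} if it is $O(e^{-\kappa n})$ for some $\kappa > 0$.

\begin{proposition}
\label{prop: above}
The probability $\eta_n := P(r_n > r_*)$ is exponentially small.
\end{proposition}

\begin{proof}
Consider the set of states $L := \{V_{r_*} \leq r_*n\beta_n\}$. On $L$ we have $N/n \geq C_{r_*}/n - r_*\beta_n$, and the right-hand side tends to $c_{r_*} > \rho$. Since $N$ is Poisson with mean $n\rho$, the Chernoff bound shows that $P(L)$ is exponentially small. A state lies in $L$ in each of the following two cases.
\begin{enumerate}
	\item[(i)] It lies in $I$ and $r \geq r_*$. Indeed, then $V_{r_*} \leq V_r \leq 1$.
	\item[(ii)] Fewer than $n\beta_n$ pools are green and $r > r_*$. Indeed, then the vacant slots of rank at most $r_*$ all lie in green pools, and each pool has at most $r_*$ of them.
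\end{enumerate}
Lemma~\ref{lem: zero drift} for $f = \ind{r > k}$ gives $P(D, r_n = k + 1) = P(I, r_n = k)$. Summing over $k \geq r_*$ and using (i), we get $P(D, r_n > r_*) \leq P(L)$. Hence
\[
B := L \cup \left(D \cap \{r > r_*\}\right) \quad \text{satisfies} \quad P(B) \leq 2P(L).
\]

Let $F$ be the number of tasks in pools of class $i_{r - 1}$ if $r > r_*$, and let $F := 0$ otherwise. We claim that, in a state outside $B$, an arrival does not change $F$. If $r \leq r_*$, this holds because the index cannot move above $r_*$, by (i). If $r > r_*$, then at least $n\beta_n$ pools are green by (ii), and none of them is of class $i_{r - 1}$ because the state is not in $D$. So the task joins another class and the index stays put, which proves the claim. In the latter case we also have $F \geq 1$, since the slots of rank $r - 1$ are occupied. Thus $\ind{r > r_*} \leq \one_B + F$.

In a state of $B$, an arrival increases $F$ by at most $N + 1$. In every state, departures decrease $F$ by one at rate $F$. Therefore
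\[
\calA F \leq a(N + 1)\one_B - F.
\]
By Lemma~\ref{lem: zero drift}, the Cauchy--Schwarz inequality and $E[(N + 1)^2] \leq (a + 2)^2$,
\[
\eta_n \leq P(B) + E[F] \leq P(B) + a(a + 2)\sqrt{P(B)}.
\]
This is exponentially small because $P(B)$ is and $a = n\rho$.
\end{proof}

The next proposition is needed only for part (b) of Theorem~\ref{the: main}.

\begin{proposition}
\label{prop: below}
If $c_{r_* - 1} < \rho$, then $P(r_n < r_*) \to 0$.
\end{proposition}

\begin{proof}
Fix $\theta \in (c_{r_* - 1}/\rho, 1)$, take $n$ so large that $C_{r_* - 1} \leq \theta a$, and write $V := V_{r_* - 1}$. By \eqref{eq: departures}, departures increase $V$ by one at rate at most $\theta a$. Arrivals never increase $V$, and by Lemma~\ref{lem: dispatching}(b) they decrease it by one if $V > 0$ and $r \leq r_*$. So, for each integer $v \geq 0$, Lemma~\ref{lem: zero drift} for $f = \ind{V > v}$ gives
\[
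P(V = v + 1) - \eta_n \leq P(V = v + 1, r_n \leq r_*) \leq \theta P(V = v).
\]
By induction, $P(V = v) \leq \theta^v + \eta_n/(1 - \theta)$ for all $v \geq 0$.

Now let $W := V\ind{r < r_*}$. If $r < r_*$, then $V > 0$ by Lemma~\ref{lem: dispatching}(a). In that case every arrival decreases $W$ by at least one, while departures increase it by one at rate at most $\theta a$. If $r \geq r_*$, then $W = 0$, and $W$ can change only when an arrival lowers the index from $r_*$ to $r_* - 1$. This requires at least $n\beta_n$ green pools, hence $V \geq n\beta_n$, and it increases $W$ by at most $V$. Therefore
\[
\calA W \leq -(1 - \theta)a\ind{r < r_*} + aV\ind{V \geq n\beta_n}.
\]
Using Lemma~\ref{lem: zero drift} and $V \leq C_{r_* - 1} \leq a$, we obtain
\[
(1 - \theta)P(r_n < r_*) \leq E\left[V\ind{V \geq n\beta_n}\right] \leq \sum_{v \geq n\beta_n} v\theta^v + \frac{a^2\eta_n}{1 - \theta}.
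\]
The sum tends to zero because $n\beta_n \to \infty$, and the last term does so by Proposition~\ref{prop: above}.
\end{proof}

\section{Asymptotic optimality}
\label{sec: optimality}

It remains to apply Proposition~\ref{prop: filling} at the two ranks $r_* - 1$ and $r_*$.

\begin{proof}[Proof of Theorem~\ref{the: main}]
Let $\eta_n := 0$ for JLMU, and let $\eta_n$ be as in Proposition~\ref{prop: above} for SLTA. For $k \geq r_* - 1$ we have $\varepsilon_k \leq \eta_n$, by the definition of JLMU or by Lemma~\ref{lem: dispatching}(b). Proposition~\ref{prop: filling} thus yields
\begin{equation}
\label{eq: shortfall}
\frac{E[Z_k]}{n} \leq \sqrt{\frac{\rho}{n} + \rho^2\eta_n} \quad \text{for} \quad k \in \{r_* - 1, r_*\}.
\end{equation}
Take $n$ so large that $C_{r_*} > a$, and note that $C_{r_* - 1}/n \leq c_{r_* - 1} + r_*\delta_n \leq \rho + r_*\delta_n$. Since $V_k \leq Z_k + (C_k - a)^+$, the ranks smaller than $r_*$ satisfy
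\[
\sum_{k < r_*} \left[q_*(i_k, j_k) - q_n(i_k, j_k)\right]^+ \leq \frac{V_{r_* - 1}}{n} + r_*\delta_n \leq \frac{Z_{r_* - 1}}{n} + 2r_*\delta_n.
\]
At rank $r_*$ we have $nq_n(i_{r_*}, j_{r_*}) = H_{r_*} - H_{r_* - 1} \geq a - Z_{r_*} - C_{r_* - 1}$, so
\[
\left[q_*(i_{r_*}, j_{r_*}) - q_n(i_{r_*}, j_{r_*})\right]^+ \leq \frac{Z_{r_*}}{n} + r_*\delta_n.
\]
On the rest of $\calI_+$, the difference $q_* - q_n$ is nonpositive. Moreover, the sum of $q_* - q_n$ over $\calI_+$ is $\rho - N/n$, which has mean zero. The identity $|x| = 2x^+ - x$ and \eqref{eq: shortfall} now give
\begin{align*}
E\norm{q_n - q_*}_1 &\leq m\delta_n + 2E\sum_{(i, j) \in \calI_+} \left[q_*(i, j) - q_n(i, j)\right]^+ \\
&\leq 4\sqrt{\frac{\rho}{n} + \rho^2\eta_n} + (m + 6r_*)\delta_n,
\end{align*}
where $m\delta_n$ accounts for the coordinates with $j = 0$. As $\eta_n$ is exponentially small, (a) follows.

Under the hypothesis of (b), Propositions~\ref{prop: above} and \ref{prop: below} give $P(r_n = r_*) \to 1$. Together with (a), this shows that $(q_n, r_n)$ converges to $(q_*, r_*)$ in probability, and hence weakly.

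Under the hypothesis of (c), \eqref{eq: utility} shows that $u$ is Lipschitz with respect to $\norm{\cdot}_1$. So each $u(q_n)$ is integrable, and $E|u(q_n) - u(q_*)| \to 0$ by (a). Convergence in mean implies both uniform integrability and $E[u(q_n)] \to u(q_*)$. Finally, $q_n^* \to q_*$ coordinatewise by \eqref{eq: optimal assignment}, and both sequences vanish at ranks larger than $r_*$ once $C_{r_*} > a$. Hence $u(q_n^*) \to u(q_*)$.
\end{proof}

\appendix

\section{Auxiliary results}
\label{app: auxiliary}

We use Foster's criterion in the following form, which is a special case of \cite[Theorem~4.2]{MT}. An irreducible and non-explosive Markov chain on a countable space is positive recurrent if there is a function $h \geq 0$ whose drift is finite everywhere and is at most a negative constant outside a finite set. The function $h$ below is the one chosen in \cite[Proposition~7]{GBL}.

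\begin{proof}[Proof of Lemma~\ref{lem: recurrence}]
Every jump of either chain is a jump of the $M/M/\infty$ queue $N$, so neither chain explodes. Under JLMU, the chain is in the empty state exactly when $N = 0$. That state is therefore accessible from every state and positive recurrent.

Consider SLTA. If $r > 1$ and $N < j_{r - 1}$, then all pools of class $i_{r - 1}$ are green. There are at least $n\beta_n$ of them, so the state lies in $D$. In particular, emptying the system and then alternating arrivals and departures leads to the empty state with $r = 1$, which proves irreducibility. The function $h := N + 2r$ has drift
\[
\calA h = a - N + 2a(\one_I - \one_D),
\]
which is at most $-a$ if $N \geq 4a$ or the state lies in $D$. Every other state has $N < 4a$, and either $r = 1$ or $j_{r - 1} < 4a$. There are finitely many such states because the pairs $(i_k, j_k)$ are distinct. Foster's criterion completes the proof.
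\end{proof}

\end{document}
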